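\documentclass[fleqn]{article}

\usepackage{amsmath,amssymb,amsthm}

\title{Topological compactness of transitive modal logics and intermediate logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{prob}[thm]{Problem}
\newtheorem{cl}{Claim}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\K}{\mathbf{K}}
\newcommand{\Kf}{\mathbf{K4}}
\newcommand{\Sf}{\mathbf{S4}}
\newcommand{\wK}{\mathbf{wK4}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\Fan}{\mathbf{Fan}}
\newcommand{\Log}{\mathsf{Log}}
\newcommand{\C}{\mathsf{C}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\clo}{\mathrm{cl}}

\begin{document}

\maketitle

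\begin{abstract}
We prove that neighbourhood semantics is compact for every normal modal logic containing $\Diamond^m p \to \Diamond p \lor p$ for some $m \geq 2$.
Hence every neighbourhood complete extension of $\Kf$, every topologically complete extension of $\Sf$ and every topologically complete intermediate logic is strongly complete.
This removes the hypothesis of Kripke completeness from Shehtman's strong completeness theorems.
The proof extends the ultrabouquet construction to points that are not locally closed.
We also prove compactness for the derived set semantics on $T_0$ spaces, and we show that our hypothesis is optimal among axioms of the form $\Diamond^m p \to \bigvee_{k \in S} \Diamond^k p$.
\end{abstract}

\section{Introduction}

This paper answers the question of whether topological completeness implies topological strong completeness for transitive modal logics and for intermediate logics.
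We show that it always does.

A logic $L$ is strongly complete for a semantics if every $L$-consistent set of formulas is true at some point of a model based on a structure validating $L$.
In Kripke semantics this is much more demanding than completeness.
For example, the provability logic $\GL$ has the finite model property but is not strongly Kripke complete.

Neighbourhood semantics, which over $\Sf$ is the topological semantics of McKinsey and Tarski \cite{MT44}, behaves better.
Shehtman \cite{She98,She99} introduced the \textit{ultrabouquet}, which joins a family of structures at their distinguished points by means of an ultrafilter.
With it he proved strong neighbourhood completeness for all Kripke complete extensions of $\Kf$ and all Kripke complete intermediate logics.
He also found a polymodal logic with the finite model property that is not strongly neighbourhood complete \cite{She99}.

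Kripke completeness is a real restriction here, since there are topologically complete but Kripke incomplete logics both above $\Sf$ (Gerson \cite{Ger75}) and among intermediate logics (see Shehtman \cite{She05}).
To avoid it, one has to form ultrabouquets of spaces.
Shehtman \cite{She05} did this for spaces, such as the scattered ones, in which each point is \textit{locally closed}, that is, closed in one of its neighbourhoods.
Iwata and Kurahashi \cite{IK21} carried the construction over to scattered bitopological spaces.
They showed that it preserves the validity of every formula, and deduced that every consistent normal extension of the conservativity logic $\mathbf{CL}$ is compact, whether or not it is complete.
Other recent strong completeness theorems concern particular provability logics, and also use scattered spaces \cite{AF17,AS26,GSZ26,Sha20}.

These results leave open the case of an arbitrary neighbourhood complete extension of $\Kf$ or $\Sf$, and that of an arbitrary topologically complete intermediate logic.
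To the best of our knowledge, neither case has been settled.
The obstacle is that a point $x$ which is not locally closed lies in the closure of points that have $x$ in all their neighbourhoods.
If we replace $x$ by a limit point, then we change the local structure at those other points too, and the logic need not survive.

We follow the plan of \cite{IK21} and prove compactness by an ultrabouquet that preserves validity, but we do not alter the given spaces at all.
The observation that makes this possible is that, modulo the neighbourhood filter of $x$, the whole closure of $\{x\}$ behaves as a single cluster.
We take the ultraproduct of these algebraic clusters, turn it into a set of new points, and attach it below the given spaces.
This works for every normal extension of
\[
	\wK_m := \K + (\Diamond^m p \to \Diamond p \lor p) \qquad (m \geq 2).
\]
Here $\wK_2$ is the weakly transitive logic $\wK$, which is contained in $\Kf$.

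The rest of the paper has the following structure.
Section \ref{Pre} fixes the terminology.
In Section \ref{Root}, we study root clusters of modal algebras.
In Section \ref{Main}, we define our ultrabouquet and prove the compactness theorem (Theorem \ref{Comp}), from which the strong completeness theorems follow (Theorems \ref{Strong} and \ref{Int}).
Section \ref{Der} treats the derived set semantics, where a further idea is needed, and proves compactness over $T_0$ spaces (Theorem \ref{dComp}).
Finally, Section \ref{Sharp} shows that the axioms of $\wK_m$ mark an exact boundary (Theorem \ref{Dich}).

\section{Preliminaries}\label{Pre}

Modal formulas are built from an infinite set of variables, of any cardinality, by the Boolean connectives and $\Diamond$.
We write $\Box$ for $\neg\Diamond\neg$.
A \textit{logic} is a normal modal logic unless we call it intermediate.
A set $\Gamma$ is \textit{$L$-consistent} if $\neg \bigwedge \Gamma_0 \notin L$ for every finite $\Gamma_0 \subseteq \Gamma$.
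The first subsection recalls modal algebras, and the second recalls the semantics that we study.
For the standard facts, see \cite{BRV01,CZ97}.

\subsection{Modal algebras}

\begin{defn}[Modal algebras]\leavevmode
\begin{itemize}
	\item A \textit{modal algebra} is a Boolean algebra with an operator $\Diamond$ such that $\Diamond 0 = 0$ and $\Diamond(a \lor b) = \Diamond a \lor \Diamond b$. We allow the \textit{degenerate} algebra, in which $0 = 1$.
	\item A \textit{valuation} in $A$ is a homomorphism from the algebra of formulas to $A$. The set of formulas with value $1$ under all valuations is $\Log(A)$.
	\item $A$ is an \textit{$L$-algebra} if $L \subseteq \Log(A)$.
\end{itemize}
\end{defn}

\begin{fact}
The class of $L$-algebras is closed under subalgebras, homomorphic images and products, and hence under ultraproducts.
The congruences of a modal algebra correspond to its ideals that are closed under $\Diamond$.
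\qed
\end{fact}

For a modal algebra $B$, let $W$ be its Stone space, and let $x R y$ mean that $\Diamond b \in x$ for all $b \in y$.
The \textit{canonical extension} $B^\sigma$ is the algebra $\Pow(W)$ with the operator $\Diamond Y = R^{-1}[Y]$.

\begin{fact}[J\'onsson and Tarski; see \cite{BRV01}]\label{JT}\leavevmode
\begin{enumerate}
	\item The map $b \mapsto \{x \in W \mid b \in x\}$ is an isomorphism from $B$ onto the subalgebra of $B^\sigma$ consisting of the clopen sets.
	\item Each set $R(x) = \{y \mid x R y\}$ is closed.
	\item For $k \geq 0$, $x R^k y$ if and only if $\Diamond^k b \in x$ for all $b \in y$. \qed
\end{enumerate}
\end{fact}

We identify $B$ with this subalgebra of $B^\sigma$.

\subsection{Neighbourhood and topological semantics}

\begin{defn}[Neighbourhood frames]
A \textit{neighbourhood frame} is a non-empty set $X$ with an operator $\Diamond$ that makes $\Pow(X)$ a modal algebra.
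It is an \textit{$L$-frame} if this algebra is an $L$-algebra.
A set $\Gamma$ is \textit{satisfiable} in the frame if there are a valuation $v$ and a point $x$ with $x \in v(\varphi)$ for all $\varphi \in \Gamma$.
\end{defn}

Giving $\Diamond$ is the same as giving each $x$ its filter $\{Y \mid x \in \Box Y\}$ of neighbourhoods.
Kripke frames are a special case.

\begin{defn}
Let $L$ be a logic.
\begin{itemize}
	\item $L$ is \textit{N-complete} if every finite $L$-consistent set is satisfiable in an $L$-frame.
	\item $L$ is \textit{strongly N-complete} if every $L$-consistent set is satisfiable in an $L$-frame.
	\item $L$ is \textit{N-compact} if a set is satisfiable in an $L$-frame whenever each of its finite subsets is satisfiable in some $L$-frame.
\end{itemize}
\end{defn}

It is immediate that $L$ is strongly N-complete if and only if it is N-complete and N-compact.
The following is the general result that we shall improve.
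It is not used in our proofs.

\begin{fact}[Shehtman \cite{She99}]\label{SheFact}
Every Kripke complete extension of $\Kf$ is strongly N-complete.
\qed
\end{fact}

The $\Sf$-frames are exactly the topological spaces, with $\Diamond$ the closure operator $\clo$.
Intuitionistic formulas are interpreted in the Heyting algebra of open sets of a space.
Let $T$ be the G\"odel translation.

\begin{fact}[McKinsey and Tarski; see \cite{CZ97}]\label{Godel}
Let $v$ be a modal valuation on a topological space and $\varphi$ an intuitionistic formula.
Then $v(T\varphi)$ is the value of $\varphi$ under the intuitionistic valuation that sends each variable $p$ to the interior of $v(p)$.
In particular, a space validates $\varphi$ if and only if it validates $T\varphi$.
\qed
\end{fact}

\section{Root clusters of modal algebras}\label{Root}

In this section, we show that the lowest part of a suitable $\wK_m$-algebra can be replaced by a power set algebra without changing the logic.
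We begin with a way of placing one algebra below another.

\begin{defn}
Let $A$ and $B$ be modal algebras, and let $g : A \to B$ preserve finite joins, including $0$.
The modal algebra $B \ltimes_g A$ is the Boolean algebra $B \times A$ with the operator
\[
	\Diamond(b, a) := (\Diamond b \lor g(a), \Diamond a).
\]
\end{defn}

The projection from $B \ltimes_g A$ onto $A$ is a homomorphism.
Now let $c$ be an element of a modal algebra $S$ with $\Diamond c \leq c$.
Let $S_c$ be the algebra of elements below $c$ with the operator $\Diamond$, and let $S^c$ be the algebra of elements below $\neg c$ with the operator $a \mapsto \Diamond a \land \neg c$.
Define $g_c : S^c \to S_c$ by $g_c(a) := \Diamond a \land c$.

\begin{lem}\label{Glue}\leavevmode
\begin{enumerate}
	\item The map $s \mapsto (s \land c, s \land \neg c)$ is an isomorphism from $S$ onto $S_c \ltimes_{g_c} S^c$.
	\item Let $f : A \to A'$ be a homomorphism. If $A$ and $B \ltimes_g A'$ are $L$-algebras, then so is $B \ltimes_{g \circ f} A$.
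\end{enumerate}
\end{lem}
\begin{proof}
1. The map is a Boolean isomorphism. Since $\Diamond(s \land c) \leq c$, we have
\[
	\Diamond s \land c = \Diamond(s \land c) \lor g_c(s \land \neg c), \qquad \Diamond s \land \neg c = \Diamond(s \land \neg c) \land \neg c.
\]

2. The map $(b, a) \mapsto ((b, f(a)), a)$ embeds $B \ltimes_{g \circ f} A$ into $(B \ltimes_g A') \times A$.
\end{proof}

\begin{defn}[Tame extensions]
Let $B$ be a subalgebra of $B'$.
We call $B'$ a \textit{tame extension} of $B$ if, for every finite $Q \subseteq B'$, some subalgebra of $B'$ containing $Q$ has an embedding into $B$ that fixes every element of $Q \cap B$.
\end{defn}

\begin{lem}\label{Replace}
Let $B'$ be a tame extension of $B$.
If $B \ltimes_g A$ is an $L$-algebra, then so is $B' \ltimes_g A$.
\end{lem}
\begin{proof}
Let $\varphi \in L$, and let $v$ be a valuation in $B' \ltimes_g A$.
Write $v(\psi) = (b_\psi, a_\psi)$.
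Let $Q$ consist of the elements $b_\psi$ and $g(a_\psi)$ for the subformulas $\psi$ of $\varphi$, and let $e$ be an embedding given by tameness.
Then $e$ fixes each $g(a_\psi)$.

Take a valuation $v'$ in $B \ltimes_g A$ with $v'(p) = (e(b_p), a_p)$ for the variables $p$ of $\varphi$.
By induction, $v'(\psi) = (e(b_\psi), a_\psi)$ for all subformulas $\psi$.
Indeed, the Boolean cases are clear, and
\[
	e(b_{\Diamond \psi}) = e(\Diamond b_\psi \lor g(a_\psi)) = \Diamond e(b_\psi) \lor g(a_\psi).
\]
Since $v'(\varphi) = 1$ and $e$ is injective, $v(\varphi) = 1$.
\end{proof}

For the rest of this section, fix $m \geq 2$ and put $\Diamond^* a := \bigvee_{k < m} \Diamond^k a$.
In a $\wK_m$-algebra we have $\Diamond \Diamond^* a \leq \Diamond^* a$, and hence $\Diamond^* \Diamond^* a = \Diamond^* a$.

\begin{defn}[Roots]
An element $c$ of a $\wK_m$-algebra $S$ is a \textit{root} if $c \neq 0$, $\Diamond c \leq c$, and $\Diamond^* b = c$ whenever $0 \neq b \leq c$.
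We then call $S_c$ a \textit{root cluster}.
\end{defn}

For a topological space, the closure of $\{x\}$ becomes a root when we identify sets that agree near $x$.
The next lemma is the algebraic form of this observation.
Its proof is the usual passage to a subdirectly irreducible quotient.

\begin{lem}\label{RootEx}
Let $A$ be a $\wK_m$-algebra and $0 \neq a \in A$.
There are a surjective homomorphism $h : A \to S$ and a root $c$ of $S$ such that $0 \neq h(a) \leq c$.
\end{lem}
\begin{proof}
By Zorn's lemma, take a maximal ideal among those that are closed under $\Diamond$ and omit $a$.
Let $h : A \to S$ be the quotient map, and put $c := \Diamond^* h(a)$.
Then $0 \neq h(a) \leq c$ and $\Diamond c \leq c$.

Let $0 \neq b \leq c$.
The elements below $\Diamond^* b$ form a non-zero ideal of $S$ that is closed under $\Diamond$.
By maximality, $h(a) \leq \Diamond^* b$.
Hence $c \leq \Diamond^* b \leq \Diamond^* c = c$.
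\end{proof}

It remains to show that the canonical extension of a root cluster is tame.
This rests on the following description of large clusters.
Such clusters were studied, in connection with local tabularity, by Shapirovsky and Shehtman \cite{SS16}.
We prove the form that we need.
A \textit{walk} is a finite sequence in which each term is $R$-related to the next.

\begin{lem}\label{Graph}
Let $R$ be a relation on a set $W$ with $|W| > m$.
Suppose that there is a walk from any point to any other, and that $x R^m y$ implies $x R y$ or $x = y$.
Then one of the following holds:
\begin{enumerate}
	\item $x R y$ for all distinct $x, y \in W$.
	\item There are $\ell > 1$ and a surjection $\pi : W \to \mathbb{Z}/\ell\mathbb{Z}$ such that, for all $x, y \in W$, $x R y$ if and only if $\pi(y) = \pi(x) + 1$.
\end{enumerate}
\end{lem}
\begin{proof}
We first show that walks of suitable length can be shortened to a single step.

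\begin{cl}\label{Short}
If $x \neq y$ and some walk from $x$ to $y$ has length congruent to $1$ modulo $m - 1$, then $x R y$.
\end{cl}
\begin{proof}[Proof of Claim \ref{Short}]
Let $x_0, \ldots, x_N$ be a shortest such walk.
We may assume $N > 1$, so that $N \geq m$.
If $x_k \neq x_{k+m}$ for some $k \leq N - m$, then $x_k R x_{k+m}$, and the walk can be shortened by $m - 1$.
So the walk has period $m$.
Thus $x$ and $y$ belong to $Z := \{x_0, \ldots, x_{m-1}\}$, and $x_k R x_{k+1}$ for all $k$ when the indices are read modulo $m$.

Let $u \notin Z$.
If $x_k R u$, then $x_{k+1} R^{m-1} x_k R u$, and so $x_{k+1} R u$.
Therefore, if one point of $Z$ is related to $u$, then all are.
In the same way, $u R x_k$ implies $u R x_{k-1}$, so if $u$ is related to one point of $Z$, then it is related to all.

Since $|W| > m$, there is a walk $u_0, \ldots, u_n$ with $n \geq 2$, with $u_0, u_n \in Z$, and with all other terms outside $Z$.
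Take $n$ least.
If $n > m$, then $u_0 \neq u_m$, so $u_0 R u_m$, which contradicts minimality.
Hence $n \leq m$.
Start at $x$, take $m - n$ steps inside $Z$, and continue with $u_1, \ldots, u_{n-1}, y$.
By the previous paragraph this is a walk, and its length is $m$.
Since $x \neq y$, we obtain $x R y$.
\end{proof}

The lengths modulo $m - 1$ of the closed walks at a point form a submonoid, hence a subgroup, of $\mathbb{Z}/(m-1)\mathbb{Z}$.
As any two points lie on a common closed walk, this subgroup $H$ does not depend on the point.
Moreover, the lengths of the walks from $x$ to $y$ form a coset of $H$.
Let $\ell$ be the positive divisor of $m - 1$ that generates $H$.
Fix a base point, and let $\pi(y)$ be the length modulo $\ell$ of any walk from it to $y$.

Then a walk from $x$ to $y$ of length congruent to $1$ modulo $m - 1$ exists if and only if $\pi(y) = \pi(x) + 1$.
By Claim \ref{Short}, for $x \neq y$ this is equivalent to $x R y$.
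If $\ell = 1$, we have Clause 1.
If $\ell > 1$, then no point is related to itself, and $\pi$ is onto because every point has a successor.
So we have Clause 2.
\end{proof}

\begin{prop}\label{Tame}
If $B$ is a root cluster of a $\wK_m$-algebra, then $B^\sigma$ is a tame extension of $B$.
\end{prop}
\begin{proof}
In $B$ we have $\Diamond^m b \leq \Diamond b \lor b$ for all $b$, and $\Diamond^* b = 1$ for all $b \neq 0$.
Let $W$ and $R$ be as in Fact \ref{JT}.
If $W$ is finite, then $B^\sigma = B$.
So assume that $W$ is infinite.

We check the hypotheses of Lemma \ref{Graph}.
If $x \neq y$ and not $x R y$, then some $b \in y$ satisfies $b \notin x$ and $\Diamond b \notin x$.
Then $\Diamond^m b \notin x$, so $x R^m y$ fails.
Next, suppose that $x R^k y$ fails for all $k < m$.
By Fact \ref{JT}.3, some $b \in y$ satisfies $\Diamond^k b \notin x$ for all $k < m$.
This contradicts $\Diamond^* b = 1$.
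So Lemma \ref{Graph} applies, and there are two cases.

In Case 1, call a set \textit{exceptional} if it is $\{x\}$ for an irreflexive point $x$.
Such a set equals $W \setminus R(x)$, so it is clopen by Fact \ref{JT}.2.
For non-empty $Y$, we have $\Diamond Y = W \setminus Y$ if $Y$ is exceptional, and $\Diamond Y = W$ otherwise.

In Case 2, we call no set exceptional.
Each class $W_k := \pi^{-1}(k)$ has the form $R(x)$, so it is closed.
As these finitely many classes partition $W$, they are clopen.
For non-empty $Y \subseteq W_k$, we have $\Diamond Y = W_{k-1}$.

Let $Q \subseteq \Pow(W)$ be finite.
Let $\Pi$ be the partition of $W$ generated by $Q \cap B$ and, in Case 2, by the classes $W_k$.
Its blocks are clopen.
Let $\Sigma$ be the partition generated by $\Pi$ and $Q$.
By the above descriptions of $\Diamond$, the unions of blocks of $\Sigma$ form a subalgebra $D$ of $B^\sigma$, and $Q \subseteq D$.

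We assign a clopen set $e(Y)$ to each $Y \in \Sigma$.
If $Y$ is exceptional, put $e(Y) := Y$.
Otherwise, choose a non-empty and non-exceptional subset $F_Y \subseteq Y$ with at most two points.
For $P \in \Pi$, the union of the non-exceptional blocks $Y \subseteq P$ is clopen, since it is obtained from $P$ by removing finitely many clopen sets.
The finite sets $F_Y$ are pairwise disjoint, so we can partition this union into clopen sets $e(Y) \supseteq F_Y$, one for each non-exceptional block $Y \subseteq P$.

The sets $e(Y)$ are non-empty and partition $W$.
Each lies in the same block of $\Pi$ as $Y$, and is exceptional exactly when $Y$ is.
Hence $e$ extends to a Boolean embedding $D \to B$ that fixes the blocks of $\Pi$, and so fixes $Q \cap B$.
The descriptions of $\Diamond$ give $e(\Diamond Y) = \Diamond e(Y)$ for $Y \in \Sigma$.
By additivity, $e$ commutes with $\Diamond$ on all of $D$.
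\end{proof}

\section{Neighbourhood compactness and strong completeness}\label{Main}

In this section, we prove the main theorems.
As in \cite{She98,IK21}, we need two properties of the ultrabouquet: it preserves validity, and it has a point at which the limit of the given theories is true.

\subsection{The ultrabouquet construction for modal algebras}

Throughout this subsection, we fix the following data:
\begin{itemize}
	\item a logic $L \supseteq \wK_m$;
	\item a family $\{A_i\}_{i \in I}$ of $L$-algebras, with valuations $v_i$ and non-zero elements $a_i \in A_i$;
	\item an ultrafilter $\U$ on $I$.
\end{itemize}
By Lemma \ref{RootEx}, choose surjective homomorphisms $h_i : A_i \to S_i$ and roots $c_i$ of $S_i$ with $0 \neq h_i(a_i) \leq c_i$.
Put
\[
	A := \prod_{i \in I} A_i, \qquad S := \prod_{i \in I} S_i / \U,
\]
and let $h : A \to S$ be the homomorphism induced by the $h_i$.
Let $c \in S$ be the class of $(c_i)_i$, and let $a_\ast := h((a_i)_i)$.
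Being a root is a first-order property.
So, by \L o\'s's theorem, $c$ is a root of $S$ and $0 \neq a_\ast \leq c$.
Let $B := S_c$, and define $f : A \to S^c$ by $f(a) := h(a) \land \neg c$.
By Lemma \ref{Glue}.1, $f$ is a homomorphism.

\begin{defn}[Ultrabouquets]
The \textit{ultrabouquet} of the above data is the modal algebra
\[
	G := B^\sigma \ltimes_{g_c \circ f} A.
\]
\end{defn}

The Boolean reduct of $G$ is $\Pow(W) \times \prod_i A_i$, where $W$ is the Stone space of $B$.
When the $A_i$ come from frames, $G$ comes from their disjoint union together with the new points of $W$.
The neighbourhoods of the old points do not change.

\begin{lem}\label{Pres}
$G$ is an $L$-algebra.
\end{lem}
\begin{proof}
Both $A$ and $S$ are $L$-algebras, and $S \cong B \ltimes_{g_c} S^c$ by Lemma \ref{Glue}.1.
By Proposition \ref{Tame} and Lemma \ref{Replace}, $B^\sigma \ltimes_{g_c} S^c$ is an $L$-algebra.
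Now apply Lemma \ref{Glue}.2 to $f$.
\end{proof}

\begin{lem}\label{Truth}
There are a valuation $v_\ast$ in $G$ and an atom $x_\ast$ of $G$ such that, for every formula $\varphi$,
\[
	\{i \in I \mid a_i \leq v_i(\varphi)\} \in \U \ \Longrightarrow\ x_\ast \leq v_\ast(\varphi).
\]
\end{lem}
\begin{proof}
Define $\iota : A \to G$ by $\iota(a) := (h(a) \land c, a)$.
This is a Boolean homomorphism.
The first coordinate of $\Diamond \iota(a)$ is
\[
	\Diamond(h(a) \land c) \lor g_c(h(a) \land \neg c) = \Diamond h(a) \land c = h(\Diamond a) \land c,
\]
so $\iota$ also commutes with $\Diamond$.
Hence $v_\ast(\varphi) := \iota((v_i(\varphi))_i)$ is a valuation.
Choose $w \in W$ with $a_\ast \in w$, and put $x_\ast := (\{w\}, 0)$.
If $a_i \leq v_i(\varphi)$ for $\U$-almost all $i$, then $a_\ast \leq h((v_i(\varphi))_i) \land c$.
Thus $w$ belongs to the first coordinate of $v_\ast(\varphi)$.
\end{proof}

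\subsection{Proofs of the main theorems}

\begin{thm}[Compactness theorem]\label{Comp}
Let $m \geq 2$, and let $L$ be a logic containing $\wK_m$.
\begin{enumerate}
	\item $L$ is N-compact.
	\item Suppose that the conjunction of each finite subset of $\Gamma$ takes a non-zero value in some complete $L$-algebra. Then, under some valuation in a complete $L$-algebra, one atom lies below the values of all members of $\Gamma$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $I$ be the set of finite subsets of $\Gamma$.
The sets $\{i \in I \mid \varphi \in i\}$ for $\varphi \in \Gamma$ have the finite intersection property, so they belong to an ultrafilter $\U$.
For each $i \in I$, choose an $L$-algebra $A_i$ and a valuation $v_i$ with $a_i := v_i(\bigwedge i) \neq 0$.
For Clause 1, we take $A_i$ to be the algebra of an $L$-frame $X_i$.
For Clause 2, we take it to be complete.

By Lemmas \ref{Pres} and \ref{Truth}, the ultrabouquet $G$ is an $L$-algebra, and $x_\ast \leq v_\ast(\varphi)$ for all $\varphi \in \Gamma$.
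If all the $A_i$ are complete, then so is $G$, and this proves Clause 2.
If $A_i = \Pow(X_i)$ for all $i$, then the Boolean reduct of $G$ is the power set of the disjoint union of $W$ and the $X_i$.
Thus $G$ is the algebra of an $L$-frame, and $x_\ast$ is a point at which $\Gamma$ is true.
\end{proof}

We obtain the following improvement of Fact \ref{SheFact}.

\begin{thm}[Strong completeness theorem for modal logics]\label{Strong}
A logic containing $\wK_m$ for some $m \geq 2$ is N-complete if and only if it is strongly N-complete.
In particular, this holds for all extensions of $\Kf$, and every topologically complete extension of $\Sf$ is topologically strongly complete.
\qed
\end{thm}

For an intermediate logic $L$, a pair $(\Gamma, \Delta)$ of sets of intuitionistic formulas is \textit{$L$-consistent} if $\bigwedge \Gamma_0 \to \bigvee \Delta_0 \notin L$ for all finite $\Gamma_0 \subseteq \Gamma$ and $\Delta_0 \subseteq \Delta$.

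\begin{thm}[Strong completeness theorem for intermediate logics]\label{Int}
Let $L$ be a topologically complete intermediate logic, and let $(\Gamma, \Delta)$ be $L$-consistent.
Then there are a space validating $L$, an intuitionistic valuation on it, and a point at which all members of $\Gamma$ are true and all members of $\Delta$ are false.
\end{thm}
\begin{proof}
Let $M := \Sf + \{T\varphi \mid \varphi \in L\}$.
By Fact \ref{Godel}, the $M$-frames are exactly the spaces validating $L$.
For finite $\Gamma_0 \subseteq \Gamma$ and $\Delta_0 \subseteq \Delta$, one such space refutes $\bigwedge \Gamma_0 \to \bigvee \Delta_0$.
So it has a point at which $\bigwedge \Gamma_0$ is true and $\bigvee \Delta_0$ is false.
Hence every finite subset of
\[
	\{T\varphi \mid \varphi \in \Gamma\} \cup \{\neg T\psi \mid \psi \in \Delta\}
\]
is satisfiable in an $M$-frame.
By Theorem \ref{Comp}, so is the whole set.
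Fact \ref{Godel} now gives the required valuation.
\end{proof}

\section{Derived set semantics on $T_0$ spaces}\label{Der}

In this section, we interpret $\Diamond$ by the derived set operator
\[
	d(Y) := \{x \mid \text{every open set containing $x$ meets } Y \setminus \{x\}\}.
\]
A space $X$ is an \textit{$L$-space} if $\langle \Pow(X), d \rangle$ is an $L$-algebra.
Every space is a $\wK$-space, and the modal logic of $T_0$ spaces was determined in \cite{BEG11}.

Theorem \ref{Comp} does not give compactness for this semantics.
A derived set operator satisfies $x \notin d(\{x\})$, whereas the cluster $W$ may contain reflexive points.
We shall simulate each reflexive point by infinitely many irreflexive ones.
The main task is to show that the logic permits these extra points.

\subsection{Algebras of germs}

\begin{defn}\leavevmode
\begin{itemize}
	\item For modal algebras $B$ and $A$, the \textit{sum} $B \oplus A$ is $B \ltimes_g A$, where $g(0) = 0$ and $g(a) = 1$ for $a \neq 0$.
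	\item For a Boolean algebra $E$, the modal algebra $\C(E)$ is $\{0, 1\} \times E$ with $\Diamond(0, 0) = (0, 0)$, $\Diamond(1, 0) = (0, 1)$, and $\Diamond(\varepsilon, r) = (1, 1)$ for $r \neq 0$.
	\item $\C_0$ is $\C(E)$ for degenerate $E$, and $\C_\infty := \C(\Pow(\mathbb{N}))$. We write $\C_\infty^n \oplus A$ for the sum of $n$ copies of $\C_\infty$ followed by $A$.
\end{itemize}
\end{defn}

It is immediate from the definitions that $\oplus$ is associative, and that both $\oplus$ and $\C$ preserve embeddings and commute with ultraproducts.

\begin{lem}\label{Sum}\leavevmode
\begin{enumerate}
	\item If $B \oplus A_i$ is an $L$-algebra for $\U$-almost all $i$, then so is $B \oplus (\prod_i A_i / \U)$.
	\item If $E$ and $E'$ are infinite, then replacing a summand $\C(E)$ of a finite sum by $\C(E')$ does not change the logic of the sum.
\end{enumerate}
\end{lem}
\begin{proof}
1. Since $B$ embeds into its ultrapower, the algebra embeds into $\prod_i (B \oplus A_i)/\U$.

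2. Finitely many elements of the sum lie in a subalgebra obtained by replacing $E$ with a finite subalgebra $E_0$.
Since $E_0$ embeds into $E'$, a formula refuted in the first sum is refuted in the second.
The converse follows by symmetry.
\end{proof}

Let $X$ be a $T_0$ space and $x \in X$.
The sets that are disjoint from some neighbourhood of $x$ form an ideal closed under $d$.
The quotient of $\langle \Pow(X), d \rangle$ by this ideal is the \textit{algebra of germs} $A_x$.
Since $\langle \Pow(X), d \rangle$ embeds into $\prod_x A_x$, the space $X$ is an $L$-space if and only if every $A_x$ is an $L$-algebra.

Let $E_x$ be the Boolean algebra of germs at $x$ of subsets of $\clo\{x\} \setminus \{x\}$.
It is degenerate exactly when $x$ is locally closed.
Let $A_x^+ := (A_x)^c$, where $c$ is the germ of $\clo\{x\}$.

We shall repeatedly use the following consequence of the $T_0$ axiom:
\begin{equation}\label{Tzero}
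	\begin{gathered}
	\text{if $s \in \clo\{x\} \setminus \{x\}$ and $O$ is an open neighbourhood of $s$,} \\
	\text{then $O \setminus \clo\{s\}$ is an open neighbourhood of $x$.}
	\end{gathered}
\end{equation}

\begin{lem}\label{Germ}
$A_x \cong \C(E_x) \oplus A_x^+$, and the germ of $\{x\}$ corresponds to the element $((1, 0), 0)$.
\end{lem}
\begin{proof}
We have $d(\{x\}) = \clo\{x\} \setminus \{x\}$.
Suppose that $x \notin Y$ and that $Y$ has a non-zero germ at $x$.
Then $x \in d(Y)$, and (\ref{Tzero}) gives $s \in d(Y)$ for every other $s \in \clo\{x\}$.
So $\clo\{x\} \subseteq d(Y)$, with equality if $Y \subseteq \clo\{x\}$.
The assertion now follows from Lemma \ref{Glue}.1.
\end{proof}

The next lemma is our source of algebras with an extra summand at the bottom.

\begin{lem}\label{Descent}
Let $\V$ be an ultrafilter on $\clo\{x\} \setminus \{x\}$ containing the traces of all neighbourhoods of $x$.
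Then $\C(\prod_s E_s / \V) \oplus A_x$ embeds into $\prod_s A_s / \V$.
\end{lem}
\begin{proof}
By Lemma \ref{Germ}, $\prod_s A_s / \V \cong \C(\prod_s E_s / \V) \oplus (\prod_s A_s^+ / \V)$.
So it suffices to embed $A_x$ into $\prod_s A_s^+ / \V$.
Consider the homomorphism from $\langle \Pow(X), d \rangle$ to this ultraproduct whose $s$-th coordinate sends $Y$ to the germ of $Y \setminus \clo\{s\}$ at $s$.

If $Y$ is disjoint from an open neighbourhood $O$ of $x$, then the $s$-th coordinate is $0$ for all $s \in O$, and so the image of $Y$ is $0$.
If $Y$ meets every neighbourhood of $x$, then every coordinate is non-zero by (\ref{Tzero}).
Thus the homomorphism has the same kernel as the quotient map onto $A_x$.
\end{proof}

The proof of the following lemma uses the classical method of extracting a well-founded cofinal subset from a partial order.

\begin{lem}\label{Finite}
If $E_y$ is finite, then every open neighbourhood $O$ of $y$ contains a locally closed point that belongs to $\clo\{y\}$.
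\end{lem}
\begin{proof}
Write $s \leq t$ for $s \in \clo\{t\}$.
This is a partial order, and open sets are upward closed.
Fix a well-ordering $\prec$ of $X$.
Since $E_y$ is finite, we can partition $\clo\{y\}$ into sets $T_1, \ldots, T_n$ whose germs at $y$ are atoms of $A_y$.
Let
\[
	M_j := \{t \in T_j \mid t \preceq t' \text{ for all } t' \in T_j \text{ with } t \leq t'\}.
\]
For $t \in T_j$, the $\prec$-least element of $\{t' \in T_j \mid t \leq t'\}$ belongs to $M_j$.
Hence every open set that meets $T_j$ meets $M_j$.
So the germ of $M_j$ is non-zero, and it equals the germ of $T_j$, which is an atom.
After shrinking $O$, we may therefore assume $O \cap \clo\{y\} \subseteq M_1 \cup \cdots \cup M_n$.

On each $M_j$, $t < t'$ implies $t \prec t'$.
Consequently, $M_1 \cup \cdots \cup M_n$ has no infinite descending $<$-chain.
Let $s$ be a $\leq$-minimal element of $O \cap \clo\{y\}$.
Then $O \cap \clo\{s\} = \{s\}$.
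\end{proof}

\begin{prop}\label{Types}
Every point $x$ of a $T_0$ $L$-space $X$ has at least one of the following types:
\begin{description}
	\item[Type $0$:] $E_x$ is degenerate.
	\item[Type $1$:] $E_x$ is non-degenerate, and $\C_0 \oplus A_x$ is an $L$-algebra.
	\item[Type $\omega$:] $E_x$ is infinite, and $\C_\infty^n \oplus A_x$ is an $L$-algebra for every $n$.
\end{description}
\end{prop}
\begin{proof}
Suppose that $x$ is not of type $0$.
Let $N$ be the set of locally closed points of $X$ that belong to $\clo\{x\}$, so that $x \notin N$.
If every neighbourhood of $x$ meets $N$, then Lemma \ref{Descent} applies to some $\V$ containing $N$.
In this case $\prod_s E_s / \V$ is degenerate, and $x$ is of type $1$.

Otherwise, take an open neighbourhood $O$ of $x$ disjoint from $N$, and put $Y := O \cap \clo\{x\}$.
By Lemma \ref{Finite}, $E_y$ is infinite for every $y \in Y$.
We prove by induction on $n$ that $\C_\infty^n \oplus A_y$ is an $L$-algebra for every $y \in Y$.
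The case $n = 0$ is clear.

Assume the statement for $n$, and let $y \in Y$.
Since $y$ is not locally closed, there is an ultrafilter $\V$ as in Lemma \ref{Descent} for the point $y$.
Then $\V$-almost all $s$ lie in $O \cap \clo\{y\} \subseteq Y$.
So $E := \prod_s E_s / \V$ is infinite, and $\C_\infty^n \oplus (\prod_s A_s / \V)$ is an $L$-algebra by Lemma \ref{Sum}.1.
By Lemma \ref{Descent}, $\C_\infty^n \oplus \C(E) \oplus A_y$ is an $L$-algebra.
By Lemma \ref{Sum}.2, so is $\C_\infty^{n+1} \oplus A_y$.
Thus $x$ is of type $\omega$.
\end{proof}

\subsection{The ultrabouquet construction for $T_0$ spaces}

In this subsection, we fix $T_0$ $L$-spaces $X_i$ for $i \in I$, with valuations $v_i$ and points $x_i \in X_i$, and an ultrafilter $\U$ on $I$.
By Proposition \ref{Types}, there is $\lambda \in \{0, 1, \omega\}$ such that $\U$-almost all $x_i$ are of type $\lambda$.
Put
\[
	E := \prod_i E_{x_i} / \U, \qquad A^+ := \prod_i A^+_{x_i} / \U, \qquad S := \prod_i A_{x_i} / \U \cong \C(E) \oplus A^+.
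\]
Let $X$ be the topological sum of the $X_i$.
The natural homomorphism $\Pow(X) \to A^+$ is onto.
Let $\mathcal{F}$ be the filter, possibly improper, of sets that it sends to $1$.
It is generated by the open sets $\bigcup_{i \in J} (O_i \setminus \clo\{x_i\})$, where $J \in \U$ and $O_i$ is an open neighbourhood of $x_i$.

Let $W$ be the set of ultrafilters of $E$, and put $D := W \times \mathbb{N}$.
Fix a non-principal ultrafilter $\mathcal{N}$ on $\mathbb{N}$, and let
\[
	\mathcal{G} := \{Y \subseteq D \mid \{n \mid (w, n) \in Y\} \in \mathcal{N} \text{ for every } w \in W\}.
\]
This filter contains all cofinite subsets of $D$.
Let $Z$ be the tree of finite sequences over $D$ of length at most $\lambda$.
We write $x_\ast$ for the empty sequence, $tu$ for the sequence $t$ followed by $u \in D$, and $Z_t$ for the set of members of $Z$ that extend $t$, including $t$.
The \textit{leaves} are the sequences of length $\lambda$; there are none if $\lambda = \omega$.

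\begin{defn}
The \textit{ultrabouquet} $\mathfrak{X}$ is the disjoint union of $X$ and $Z$.
A set $O \subseteq \mathfrak{X}$ is open if $O \cap X$ is open in $X$ and the following hold for every $t \in O \cap Z$:
\begin{itemize}
	\item[(i)] $O \cap X \in \mathcal{F}$;
	\item[(ii)] all initial segments of $t$ belong to $O$;
	\item[(iii)] if $t$ is not a leaf, then $\{u \in D \mid tu \in O\} \in \mathcal{G}$.
\end{itemize}
\end{defn}

Since $\mathcal{F}$ and $\mathcal{G}$ are filters, this defines a topology, and $X$ is an open subspace.
From now on, germs at points of $Z$ are taken in $\mathfrak{X}$.

\begin{lem}\label{Shape}\leavevmode
\begin{enumerate}
	\item $\mathfrak{X}$ is a $T_0$ space, and $\clo\{t\} = Z_t$ for $t \in Z$.
	\item $A^+_{x_\ast} \cong A^+$, and $A^+_{tu} \cong A_t$ whenever $tu \in Z$.
	\item For a leaf $t$, $E_t$ is degenerate. For any other $t \in Z$, $\Pow(W)$ embeds into $E_t$. If $\lambda = 1$, then $E_{x_\ast} \cong \Pow(W)$.
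\end{enumerate}
\end{lem}
\begin{proof}
1. The complement of $Z_t$ is open, because $\mathcal{G}$ contains the cofinite sets.
Together with (ii), this gives $\clo\{t\} = Z_t$.
So distinct points of $Z$ have distinct closures.
All other pairs of points are distinguished by open subsets of $X$.

2. The traces on $X$ of the open neighbourhoods of $x_\ast$ are exactly the open members of $\mathcal{F}$.
Thus $A^+_{x_\ast} \cong \Pow(X)/\mathcal{F} \cong A^+$.

Next, both $A^+_{tu}$ and $A_t$ are quotients of the algebra of the open subspace $\mathfrak{X} \setminus Z_{tu}$, which contains $t$.
Every open neighbourhood of $tu$ contains $t$.
Conversely, if $O$ is an open neighbourhood of $t$, then $O \cup Z_{tu}$ is an open neighbourhood of $tu$.
Hence a subset of $\mathfrak{X} \setminus Z_{tu}$ has germ $0$ at $tu$ if and only if it has germ $0$ at $t$.
The two quotients therefore coincide.

3. Leaves are closed points by Clause 1.
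For any other $t$, send $Q \subseteq W$ to the germ at $t$ of $\bigcup \{Z_{tu} \mid u \in Q \times \mathbb{N}\}$.
This is a Boolean homomorphism into $E_t$, and it is injective by (iii).
If $\lambda = 1$, then $E_{x_\ast} \cong \Pow(D)/\mathcal{G}$.
Every $Y \subseteq D$ is equal modulo $\mathcal{G}$ to $Q \times \mathbb{N}$, where $Q$ is the set of $w$ with $\{n \mid (w, n) \in Y\} \in \mathcal{N}$.
So in this case the map is onto.
\end{proof}

\begin{lem}\label{dPres}
$\mathfrak{X}$ is an $L$-space.
\end{lem}
\begin{proof}
The algebras of germs at points of $X$ are the same as in the $X_i$.
Let $t \in Z$ have initial segments $x_\ast = t_0, \ldots, t_n = t$.
By Lemmas \ref{Germ} and \ref{Shape}.2,
\[
	A_t \cong \C(E_{t_n}) \oplus \cdots \oplus \C(E_{t_0}) \oplus A^+.
\]
We show that this is an $L$-algebra in each of the three cases.

If $\lambda = 0$, then $t = x_\ast$, and both $E$ and $E_t$ are degenerate.
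So $A_t \cong S$, which is an $L$-algebra.

If $\lambda = 1$, then $\C_0 \oplus \C(E) \oplus A^+$ is an $L$-algebra by Lemma \ref{Sum}.1.
Since $E_{x_\ast} \cong \Pow(W)$, the algebras $E$ and $E_{x_\ast}$ are either isomorphic or both infinite.
By Lemma \ref{Sum}.2, $\C_0 \oplus \C(E_{x_\ast}) \oplus A^+$ is an $L$-algebra.
This is $A_t$ for each leaf $t$, and $A_{x_\ast}$ is a homomorphic image of it.

If $\lambda = \omega$, then $E$ is infinite, and hence so are $W$ and all the $E_t$.
By Lemma \ref{Sum}.1, $\C_\infty^n \oplus \C(E) \oplus A^+$ is an $L$-algebra.
By Lemma \ref{Sum}.2, so is $A_t$.
\end{proof}

\begin{lem}\label{dTruth}
There is a valuation $v_\ast$ on $\mathfrak{X}$ such that, for every formula $\varphi$,
\[
	x_\ast \in v_\ast(\varphi) \iff \{i \in I \mid x_i \in v_i(\varphi)\} \in \U.
\]
\end{lem}
\begin{proof}
The algebra $E$ embeds into $E_{x_\ast}$.
Indeed, both are degenerate if $\lambda = 0$, and otherwise we compose the Stone embedding $E \to \Pow(W)$ with the embedding of Lemma \ref{Shape}.3.
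We obtain an embedding
\[
	e : S \cong \C(E) \oplus A^+ \longrightarrow \C(E_{x_\ast}) \oplus A^+ \cong A_{x_\ast}.
\]
Let $z \in S$ be the class of the family of germs of the sets $\{x_i\}$.
By Lemma \ref{Germ}, $e(z)$ is the germ of $\{x_\ast\}$.

Let $v(\varphi) \in S$ be the class of the family of germs of the sets $v_i(\varphi)$.
Then $v$ is a valuation in $S$.
For each variable $p$, choose $v_\ast(p) \subseteq \mathfrak{X}$ with germ $e(v(p))$ at $x_\ast$.
The germ of $v_\ast(\varphi)$ is then $e(v(\varphi))$ for every $\varphi$.
Hence $x_\ast \in v_\ast(\varphi)$ if and only if $z \leq v(\varphi)$, which holds if and only if $x_i \in v_i(\varphi)$ for $\U$-almost all $i$.
\end{proof}

\begin{thm}[Compactness theorem for $T_0$ spaces]\label{dComp}
Let $L$ be any logic.
If every finite subset of $\Gamma$ is satisfiable in some $T_0$ $L$-space, then $\Gamma$ is satisfiable in a $T_0$ $L$-space.
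Consequently, the logic of any class of $T_0$ spaces under the derived set semantics is strongly complete with respect to its $T_0$ spaces.
\end{thm}
\begin{proof}
Take $I$ and $\U$ as in the proof of Theorem \ref{Comp}.
For $i \in I$, choose a $T_0$ $L$-space $X_i$, a valuation $v_i$ and a point $x_i \in v_i(\bigwedge i)$.
By Lemmas \ref{Shape}.1, \ref{dPres} and \ref{dTruth}, $\mathfrak{X}$ is a $T_0$ $L$-space in which $\Gamma$ is true at $x_\ast$.
If $L$ is the logic of a class of $T_0$ spaces, then every finite $L$-consistent set is satisfiable in a member of that class, and the second assertion follows.
\end{proof}

\section{Logics with non-compact extensions}\label{Sharp}

In this section, we show that Theorem \ref{Comp} already fails for the axiom $\Diamond^3 p \to \Diamond^2 p$.
Our example is a monomodal counterpart of the polymodal one in \cite{She99}.
It uses a variant of the wheel frames familiar from the study of extensions of $\mathbf{KTB}$; see Miyazaki \cite{Miy05} and, for failures of compactness in Kripke semantics, Kostrzycka \cite{Kos08}.

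\begin{defn}[Fans]
For $N \geq 4$, the Kripke frame $F_N$ consists of the points $0, \ldots, N$ and a \textit{hub}.
Two numbers $j$ and $k$ are related if $|j - k| \leq 1$.
The hub is related to and from every point, including itself.
Let $\Fan$ be the logic of all the frames $F_N$.
\end{defn}

The relation $R$ of $F_N$ is reflexive and symmetric, and $R^2$ is universal.
By definition, $\Fan$ has the finite model property, and so it is N-complete.

\begin{prop}\label{FanProp}
$\Fan$ is not strongly N-complete.
\end{prop}
\begin{proof}
Let $p, q, r, p_0, \ldots, p_4$ be distinct variables, and define
\begin{align*}
	\theta_k & := p_k \land \textstyle\bigwedge_{j < k} \neg p_j, \qquad \eta := \Box^2 \bigl( q \to \textstyle\bigwedge_{k < 5} \Diamond \theta_k \bigr), \\
	\alpha & := \bigl( \eta \land \neg q \land \Diamond^2(p \land \neg q) \land \Box^2(\neg q \land \Diamond p \to p) \bigr) \to p.
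\end{align*}
We first show $\alpha \in \Fan$.
Suppose that its antecedent is true at a point $x$ of $F_N$.
The $\theta_k$ are pairwise incompatible, and every point other than the hub has at most four successors.
So $q$ is false outside the hub, and the points where $q$ is false form a connected graph containing $x$.
The variable $p$ is true at some vertex of this graph and propagates along its edges.
Hence $p$ is true at $x$.

Let $\rho_0 := r \land \neg q$ and $\rho_{n+1} := \neg q \land \Diamond \rho_n$, and put
\[
	\Gamma := \{\eta, \neg q, \Diamond^2 \rho_0\} \cup \{\neg \rho_n \mid n \in \mathbb{N}\}.
\]
In $F_N$, make $q$ true only at the hub, $r$ only at $N$, and $p_k$ only at $k$.
Then the point $0$ satisfies $\eta$, $\neg q$, $\Diamond^2 \rho_0$, and $\neg \rho_n$ for all $n < N$.
Thus $\Gamma$ is $\Fan$-consistent.

Suppose that $\Gamma$ is true at a point $x$ of a neighbourhood frame for $\Fan$ under a valuation $v$.
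Since $\Fan$ contains $p \to \Box \Diamond p$ and $\Diamond \Box p \to p$, we have $\Diamond Y \subseteq Y'$ if and only if $Y \subseteq \Box Y'$.
So $\Diamond$ preserves arbitrary unions.
As $p$ does not occur in $\Gamma$, we may assume $v(p) = \bigcup_n v(\rho_n)$.
Then $v(\neg q \land \Diamond p) = \bigcup_n v(\rho_{n+1}) \subseteq v(p)$, and the antecedent of $\alpha$ is true at $x$.
Hence $x \in v(\rho_n)$ for some $n$, a contradiction.
\end{proof}

\begin{thm}\label{Dich}
Let $L$ be axiomatized over $\K$ by any set of formulas of the form $\Diamond^n p \to \bigvee_{k \in S} \Diamond^k p$, where $n \in \mathbb{N}$ and $S \subseteq \mathbb{N}$ is finite.
Then the following are equivalent:
\begin{enumerate}
	\item $\wK_m \subseteq L$ for some $m \geq 2$.
	\item Every extension of $L$ is N-compact.
	\item Every extension of $L$ with the finite model property is strongly N-complete.
\end{enumerate}
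\end{thm}
\begin{proof}
$(1 \Rightarrow 2)$: This is Theorem \ref{Comp}.

$(2 \Rightarrow 3)$: The finite model property implies N-completeness.

$(3 \Rightarrow 1)$: By Proposition \ref{FanProp}, some axiom $\Diamond^n p \to \bigvee_{k \in S} \Diamond^k p$ of $L$ is not in $\Fan$.
In each $F_N$ we have $R^0 \subseteq R^1 \subseteq R^2 = R^3 = \cdots$.
Hence every $k \in S$ is smaller than $\min(n, 2)$.
If $n \geq 2$, then $\wK_n \subseteq L$.
If $n = 1$, then $L$ contains $\Diamond p \to p$, and so $\wK_2 \subseteq L$.
If $n = 0$, then $L$ is inconsistent.
\end{proof}

\begin{cor}
All extensions of $\K + (\Diamond^n p \to \Diamond^k p)$ are N-compact if and only if $k < n$ and $k \leq 1$.
\end{cor}
\begin{proof}
If $k < \min(n, 2)$, then the logic contains some $\wK_m$, as in the preceding proof.
Otherwise it is contained in $\Fan$.
\end{proof}

\section{Concluding remarks}

We have shown that completeness and strong completeness coincide in neighbourhood semantics for all extensions of $\wK_m$, and in topological semantics for all intermediate logics.
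The proof uses no information about the logic beyond the structure of its root clusters.

Our theorems concern truth at a point, and they do not extend to global consequence.
On a scattered space, if all the formulas $\Box p_{n+1} \to p_n$ are true everywhere, then so is $p_0$, although no finite number of them has this effect.
Shamkanov \cite{Sha20} describes global consequence for provability logic by means of non-well-founded derivations.

For the derived set semantics, we have not settled the case of spaces that are not $T_0$.
In such a space the minimal objects produced by the argument of Lemma \ref{Finite} may be proper clusters, and single points can then no longer be used to simulate the reflexive points of the limit.

\begin{prob}
Does Theorem \ref{dComp} hold for arbitrary topological spaces?
\end{prob}

Theorem \ref{Dich} covers only axioms of one shape.
In Section \ref{Main}, the axiom of $\wK_m$ was needed only to obtain roots and to prove Proposition \ref{Tame}, which suggests a more general question.

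\begin{prob}
Among the logics containing $\Diamond^m p \to \bigvee_{k < m} \Diamond^k p$ for some $m$, can those with only N-compact extensions be characterized by their root clusters?
\end{prob}

\begin{thebibliography}{99}

\bibitem{AF17}
J.~P. Aguilera and D.~Fern\'andez-Duque.
Strong completeness of provability logic for ordinal spaces.
\textit{The Journal of Symbolic Logic}, 82(2):608--628, 2017.

\bibitem{AS26}
J.~P. Aguilera and G.~Stepanov.
Strong completeness of the logic J.
arXiv:2608.07166, 2026.

\bibitem{BEG11}
G.~Bezhanishvili, L.~Esakia and D.~Gabelaia.
Spectral and $T_0$-spaces in d-semantics.
In \textit{Logic, Language, and Computation}, Lecture Notes in Computer Science 6618. Springer, 2011.

\bibitem{BRV01}
P.~Blackburn, M.~de Rijke and Y.~Venema.
\textit{Modal Logic}.
Cambridge University Press, 2001.

\bibitem{CZ97}
A.~Chagrov and M.~Zakharyaschev.
\textit{Modal Logic}.
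Oxford University Press, 1997.

\bibitem{Ger75}
M.~Gerson.
An extension of S4 complete for the neighbourhood semantics but incomplete for the relational semantics.
\textit{Studia Logica}, 34, 1975.

\bibitem{GSZ26}
M.~Golshani, G.~Stepanov and R.~Zoghifard.
Strong completeness of provability logic for uncountable languages.
arXiv:2602.09470, 2026.

\bibitem{IK21}
S.~Iwata and T.~Kurahashi.
Topological semantics of conservativity and interpretability logics.
\textit{Journal of Logic and Computation}, 31(7):1716--1739, 2021.

\bibitem{Kos08}
Z.~Kostrzycka.
On non-compact logics in NEXT(KTB).
\textit{Mathematical Logic Quarterly}, 54, 2008.

\bibitem{MT44}
J.~C.~C. McKinsey and A.~Tarski.
The algebra of topology.
\textit{Annals of Mathematics}, 45:141--191, 1944.

\bibitem{Miy05}
Y.~Miyazaki.
Normal modal logics containing KTB with some finiteness conditions.
In \textit{Advances in Modal Logic}, volume 5, 2005.

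\bibitem{Sha20}
D.~Shamkanov.
Global neighbourhood completeness of the provability logic GLP.
In \textit{Advances in Modal Logic}, volume 13, 2020.

\bibitem{SS16}
I.~Shapirovsky and V.~Shehtman.
Local tabularity without transitivity.
In \textit{Advances in Modal Logic}, volume 11, 2016.

\bibitem{She98}
V.~Shehtman.
On strong neighbourhood completeness of modal and intermediate propositional logics (Part I).
In \textit{Advances in Modal Logic}, volume 1, 1998.

\bibitem{She99}
V.~Shehtman.
On strong neighbourhood completeness of modal and intermediate propositional logics (Part II).
In \textit{JFAK. Essays Dedicated to Johan van Benthem on the Occasion of his 50th Birthday}. Amsterdam, 1999.

\bibitem{She05}
V.~Shehtman.
On neighbourhood semantics thirty years later.
In \textit{We Will Show Them! Essays in Honour of Dov Gabbay}, volume 2. College Publications, 2005.

\end{thebibliography}

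\end{document}
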